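\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cLog}{\mathcal{L}og}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\theoremstyle{definition}
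\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{mainthm}{Theorem}

\begin{document}
\title{Integral polylogarithm for families of commutative group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct the motivic polylogarithm of a smooth commutative group scheme with respect to $N$-torsion points with coefficients in $\Z[1/N]$. It refines the rational class of Huber and Kings and the integral \'etale class of Kings. We also determine when it exists over the motivic sphere spectrum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Arithmetic applications of the polylogarithm rest on two facts. It is motivic, which ties it to special values of $L$-functions. Its \'etale realization is integral, which ties it to Iwasawa theory. For $\Gm$ and for elliptic curves \cite{BeLe}, cyclotomic and elliptic units connect the two.

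For an arbitrary smooth commutative group scheme with connected fibres, both facts are known separately. Huber and Kings \cite{HK} constructed the motivic polylogarithm with rational coefficients, and Kings \cite{Ki} showed that its $\ell$-adic realization comes from an integral class. The motivic construction uses denominators at every stage: in the symmetric powers defining the logarithm, in the K\"unneth decomposition of the motive of the group, and in the projectors onto eigenspaces.

In this paper we construct the polylogarithm in integral motivic cohomology, inverting only the order of the torsion points at which it has its poles. We mean motivic cohomology for the Nisnevich topology, which computes higher Chow groups. No residue characteristic has to be inverted.

To state the result, let $S$ be noetherian of finite dimension and let $\pi:G\to S$ be a smooth commutative group scheme with connected fibres of dimension $d$ and unit section $e$. For us the logarithm $\cL$ is the pro-unipotent completion of $e_!\one$. With rational coefficients it is the pro-object $\cLog(d)[2d]$ of \cite{HK}. Let $D\subset G[N]$ be any closed subscheme, let $j$ be the inclusion of its complement, and let $\alpha$ be a class of degree zero in the zeroth motivic homology of $D/S$ with coefficients in $\Z[1/N]$.

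\begin{mainthm}
\begin{enumerate}
\item There is a unique class
\[ \pol_\alpha\in\Hom_{\DM(S,\Z[1/N])}(\one,\pi_!j_*j^*\cL[-1])\]
with residue $\alpha$. It is natural in $S$ and in $(G,D)$.
\item For \'etale $D$ its rationalization is the class of Huber and Kings. For $\ell$ prime to $N$ and invertible on $S$, its realizations modulo $\ell^r$ are the integral \'etale classes considered by Kings.
\item If $D$ contains the unit section, then (1) holds with coefficients in the motivic sphere spectrum $\bS[1/N]$, provided that $N$ is odd or that $G(R)$ is connected for all real closed points $\Spec R\to S$.
\item In general no prime divisor of $N$ can be left uninverted in (1), even after multiplying $\alpha$ by a non-zero integer. If the proviso in (3) fails, then (3) fails over some real closed point of $S$.
\end{enumerate}
\end{mainthm}

The precise statements are Theorem \ref{thm:main}, Proposition \ref{prop:sharp}, Corollary \ref{cor:rational} and Proposition \ref{prop:etale}. There are two applications. First, the motivic Eisenstein classes of all weights are integral away from $N$, once multiplied by the usual power of the order of the torsion section (Theorem \ref{thm:eis}). Second, the Eisenstein--Iwasawa class comes from norm compatible integral motivic elements in any dimension (Proposition \ref{prop:etale}). A description of this kind is asked for in the introduction of \cite{Ki}.

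Where does the difficulty lie? For the logarithm used here, the vanishing of cohomology and the universal property are formal. They hold for all smooth pointed schemes and all coefficients. What is not formal is the splitting principle, which is needed even to say that the residue is $\alpha$. We deduce it from a result of independent interest, Theorem \ref{thm:isogeny}: multiplication by $N$ is an automorphism of the motive of $G$ once $N$ is inverted, and over the sphere spectrum the only obstruction comes from real points. The proof takes place on symmetric powers of curves and uses no decomposition of the motive. Earlier work, including earlier logarithms for pointed schemes, is discussed in Section \ref{sec:special}.

We do not give explicit cycles representing $\pol_\alpha$. Nor do we determine the exact power of $N$ needed at a fixed level of the tower $\cL$.

\subsection*{Organization of the paper}
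Section \ref{sec:setting} fixes the setting. Section \ref{sec:log} treats the logarithm, and Section \ref{sec:pol} contains the main results on the polylogarithm. Section \ref{sec:comparison} compares them with the rational and the \'etale theory. The proof of Theorem \ref{thm:isogeny} is the longest one and is postponed to Section \ref{sec:proof}.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Geometric situation}
The base $S$ is noetherian of finite dimension, and $S$-schemes are separated and of finite type. We let $\pi:X\to S$ be smooth with a section $e$. We let $\iota:D\to X$ be a closed subscheme with structure map $\pi_D$, and $j$ the inclusion of its complement. The letter $G$ is reserved for the case of a commutative group scheme with connected fibres of dimension $d$, pointed by its unit.

\subsection{Motivic setting}\label{sec:motivic}
Let $\SH(S)$ be the stable motivic homotopy category, with unit $\bS$. Put $\bG=\Sigma^\infty(\Gm,1)$. Let $\eta:\bG\to\bS$ be the Hopf map and $\rho:\bS\to\bG$ the class of $-1$. Pull-back to the points of $S$ is jointly conservative on $\SH(S)$ \cite[Proposition B.3]{BH}.

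Fix a commutative ring spectrum $E$ over $S$, in the highly structured sense. We write $\D(X)$ for the triangulated category of $E$-modules over $X$, and $\one$ for its unit. These categories have the six functors \cite{CD}, and all functors below are derived.

The main example is Spitzweck's spectrum $E=H\Lambda$ for a ring $\Lambda\subset\Q$, see \cite{Sp}. In this case we write $\DM(X,\Lambda)$. For $\Lambda=\Q$ it is the category $\DA(X)$ used in \cite{HK}, by \cite{Sp} and \cite[Theorem 16.2.18]{CD}. On smooth schemes over a field, $H\Z$ represents the higher Chow groups. In particular it has no cohomology in negative weights. In weight zero it represents cdh-cohomology with constant coefficients over any base \cite[Theorem 1.1(6), \S\S1.2, 1.4]{BEM}. Hence
\begin{equation}\label{eq:negative}
\Hom_{\DM(S,\Lambda)}(\one,\one[-1])=0.
\end{equation}

For $f:Y\to S$ we put $M(Y)=f_!f^!\one$. This is covariant in $Y$. If $f$ is smooth, then $M(Y)=E\otimes\Sigma^\infty_+Y$ and $f_!f^!F=M(Y)\otimes F$, naturally in $Y$. The section $e$ gives a splitting $M(X)=\one\oplus\ol M(X)$.

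\subsection{Realizations}
We also allow for $\D$ the derived categories of analytic sheaves of $\Lambda$-modules if $S$ is of finite type over $\C$, and of \'etale sheaves of $\Z/\ell^r$-modules if $\ell$ is invertible on $S$. By a \emph{realization} we mean any of the following: a base change $S'\to S$, an extension of scalars $E\to E'$, or the Betti or \'etale realization of $\DM$ \cite{Ay,CDet,Sp}. A realization $\mathrm r$ is an exact tensor functor. It commutes with $f^*$ and $f_!$, and with $f^!$ for smooth $f$. By adjunction there are transformations $\mathrm rf^!\to f^!\mathrm r$ and $\mathrm rf_*\to f_*\mathrm r$ for all $f$.

\subsection{Unipotent objects}
An object of $\D(X)$ is \emph{unipotent} if it lies in the thick subcategory generated by the $\pi^!F$ with $F\in\D(S)$. Unipotence is preserved by realizations and by $\varphi^!$ for morphisms $\varphi$ of smooth $S$-schemes. In $\DM$ we have $\varphi^!U=\varphi^*U(c)[2c]$ for unipotent $U$, where $c$ is the difference of the relative dimensions. The proof of \cite[Lemma 2.8.1]{HK} applies without change.

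Towers $(A_n)_{n\geq0}$ are regarded as pro-objects of the triangulated category, so that $\Hom(A,B)=\varprojlim_m\varinjlim_n\Hom(A_n,B_m)$. Thus a class with values in a tower is a compatible system of classes.

\section{The motivic logarithm}\label{sec:log}

\subsection{Definition and universal property}
\begin{defn}
A \emph{logarithm} of $(X,e)$ is a tower $\cL$ of unipotent objects with a morphism $u:e_!\one\to\cL$ such that $\pi_!u:\one\to\pi_!\cL$ is an isomorphism of pro-objects. We also write $u$ for the adjoint $\one\to e^!\cL$.
\end{defn}

\begin{prop}[Universal property]\label{prop:universal}
Let $(\cL,u)$ be a logarithm and $U$ a tower of unipotent objects. Then
\[ u^*:\Hom(\cL,U)\to\Hom(e_!\one,U)=\Hom(\one,e^!U)\]
is bijective. In particular, $(\cL,u)$ is unique up to unique isomorphism.
\end{prop}
\begin{proof}
We may assume that $U$ is a single object. Both sides are then cohomological functors of $U$, so we may take $U=\pi^!F$. By adjunction the map becomes $\Hom(\pi_!\cL,F)\to\Hom(\one,F)$, which is bijective.
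\end{proof}

The \emph{augmentation} $\epsilon:\cL\to\pi^!\one$ is the morphism corresponding to the identity of $\one=e^!\pi^!\one$. Its adjoint $\pi_!\cL\to\one$ is inverse to $\pi_!u$. Clearly a realization of a logarithm is a logarithm.

\subsection{Vanishing of cohomology}
The following construction is the Adams tower of the monad $\pi^!\pi_!$, a form of the cobar construction.

\begin{theorem}\label{thm:existence}
Every smooth pointed $S$-scheme has a logarithm. More precisely, there is one with $\cL_0=\pi^!\one$, with exact triangles
\[ \pi^!\ol M(X)^{\otimes n}[-n]\to\cL_n\to\cL_{n-1},\]
and with $\pi_!\cL_n=\one\oplus\ol M(X)^{\otimes(n+1)}[-n]$, where the transition maps are the identity on the first summand and zero on the second.
\end{theorem}
\begin{proof}
Put $A_0=e_!\one$. Complete the units of adjunction to exact triangles
\[ A_{n+1}\to A_n\to\pi^!\pi_!A_n.\]
Let $u:A_0\to\cL_n$ be a cone of $A_{n+1}\to A_0$, with $\cL_0=\pi^!\one$. The octahedral axiom gives transition maps and triangles $\pi^!\pi_!A_n\to\cL_n\to\cL_{n-1}$. So all $\cL_n$ are unipotent.

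The map $\pi_!A_n\to\pi_!\pi^!\pi_!A_n=M(X)\otimes\pi_!A_n$ is split by the counit. Hence $\pi_!A_{n+1}\to\pi_!A_n$ is zero and $\pi_!A_{n+1}[1]\cong\ol M(X)\otimes\pi_!A_n$. By induction $\pi_!A_n\cong\ol M(X)^{\otimes n}[-n]$. Finally, the maps $\pi_!\cL_n\to\pi_!\pi^!\one\to\one$ are compatible retractions of $\pi_!u$. They give $\pi_!\cL_n=\one\oplus\pi_!A_{n+1}[1]$ compatibly with the transition maps.
\end{proof}

\subsection{Functoriality and splitting principle}
Let $\varphi:X_1\to X_2$ be a morphism of smooth pointed schemes. By Proposition \ref{prop:universal} there is a unique morphism
\[ \varphi_\#:\cL_{X_1}\to\varphi^!\cL_{X_2}\]
taking $u_1$ to $u_2$. By uniqueness it is compatible with composition, augmentations and realizations.

\begin{lemma}\label{lem:equivalence}
If $M(\varphi)$ is an isomorphism, then so is $\varphi_\#$.
\end{lemma}
\begin{proof}
For $U=\pi_2^!F$ the counit $\pi_{1!}\varphi^!U\to\pi_{2!}U$ is $M(\varphi)\otimes F$. Hence it is an isomorphism for all unipotent $U$. It follows that $(\varphi^!\cL_{X_2},u_2)$ is a logarithm of $X_1$, and we conclude by uniqueness.
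\end{proof}

\begin{defn}\label{defn:admissible}
An integer $N\geq1$ is \emph{admissible} for $G$ and $E$ if it is invertible in $E$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $\eta=0$ in $E$;
\item[(b)] $N$ is odd;
\item[(c)] $G(R)$ is semialgebraically connected for every real closed field $R$ and every morphism $\Spec R\to S$.
\end{itemize}
For analytic or \'etale sheaves we only ask that $N$ be invertible in the coefficients.
\end{defn}

Condition (a) holds for every oriented theory, for example motivic cohomology, algebraic $K$-theory and algebraic cobordism.

\begin{theorem}[Isogeny theorem]\label{thm:isogeny}
If $N$ is admissible, then $M([N]):M(G)\to M(G)$ is an isomorphism. For $E=\bS[1/N]$ the converse holds as well.
\end{theorem}

The proof is given in Section \ref{sec:proof}. Note that $[N]$ need not be finite, flat or surjective.

\begin{cor}[Splitting principle]\label{cor:splitting}
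Let $N$ be admissible and $D\subset G[N]$. Then
\[ \iota^![N]_\#:\iota^!\cL\to\iota^![N]^!\cL=\pi_D^!e^!\cL\]
is an isomorphism. Let $\sigma_D:\pi_D^!\one\to\iota^!\cL$ be the preimage of $\pi_D^!u$. Then $\sigma_D$ is a section of the augmentation. It does not depend on $N$, and it is compatible with realizations and with homomorphisms $(G_1,D_1)\to(G_2,D_2)$, if $N$ is admissible on both sides.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:isogeny} and Lemma \ref{lem:equivalence}. Each of the others can be checked after composing with an isomorphism $[N]_\#$ or $[NN']_\#$. It then follows because the maps $\varphi_\#$ preserve $u$ and $\epsilon$, are compatible with composition and realizations, and because homomorphisms commute with $[N]$.
\end{proof}

\section{The polylogarithm}\label{sec:pol}

\subsection{Residue sequences}
Put
\[ P_D=\pi_!j_*j^*\cL[-1],\qquad R_D=\pi_{D!}\iota^!\cL.\]
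Localization gives a tower of exact triangles $P_D\xrightarrow{\res}R_D\to\pi_!\cL$.

Let $\varphi:X_1\to X_2$ be a pointed morphism mapping $D_1$ into $D_2$. The object $\varphi_!\iota_{1!}\iota_1^!\cL_{X_1}$ is supported on $D_2$, so it has no non-zero morphisms to shifts of $j_{2*}j_2^*\cL_{X_2}$. Hence $\varphi_!\cL_{X_1}\to\cL_{X_2}$ extends uniquely to the localization triangles. We obtain maps $\varphi_\#:P_{D_1}\to P_{D_2}$ and $\varphi_\#:R_{D_1}\to R_{D_2}$ commuting with residues. The same argument gives maps $\mathrm rP_D\to P_D$ and $\mathrm rR_D\to R_D$ for a realization $\mathrm r$.

\begin{prop}\label{prop:residue}
Let $F$ be an object or a tower in $\D(S)$. Assume that $e(S)\subset D$ or that $\Hom(F,\one[-1])=0$. Then there is an exact sequence
\[ 0\to\Hom(F,P_D)\xrightarrow{\res}\Hom(F,R_D)\xrightarrow{\epsilon}\Hom(F,\one).\]
\end{prop}
\begin{proof}
Apply $\Hom(F,-)$ level by level and use $\pi_!\cL\cong\one$. This gives an exact sequence of pro-abelian groups, in which the three terms above are preceded by $\Hom(F,R_D[-1])\to\Hom(F,\one[-1])$. This map is an epimorphism: either its target is zero, or $e(S)\subset D$ and $u$ provides a section. The claim follows because $\varprojlim$ is left exact.
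\end{proof}

\subsection{The main result}
The maps $u$ and $\epsilon$ give a decomposition $e^!\cL=\one\oplus\cI$. The tower $\cI$ plays the role of the augmentation ideal of the completed group ring of the fundamental group.

\begin{theorem}[Polylog with respect to the base point]\label{thm:unit}
Let $(X,e)$ be a smooth pointed $S$-scheme, $D=e(S)$, and $E$ arbitrary. There is a unique morphism
\[\pol:\cI\to\pi_!j_*j^*\cL[-1]\]
whose residue is the inclusion of $\cI$ into $e^!\cL$. It is an isomorphism, and it is compatible with pointed morphisms and with realizations.
\end{theorem}

For general $D$ let $H_0(D)^0$ be the kernel of the degree map $\Hom(\one,M(D))\to\Hom(\one,\one)$. If $D$ is a disjoint union of sections over a connected base and $E=H\Lambda$, this is the group of $\Lambda$-valued functions with sum zero.

\begin{theorem}[Polylog with respect to a subscheme]\label{thm:main}
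Let $N$ be admissible for $G$ and $E$, and let $D\subset G[N]$ be a closed subscheme. Assume that $e(S)\subset D$ or that $\Hom(\one,\one[-1])=0$. Let $\alpha\in H_0(D)^0$.
\begin{enumerate}
\item There is a unique class
\[\pol_\alpha\in\Hom(\one,\pi_!j_*j^*\cL[-1])\]
with residue $\pi_{D!}(\sigma_D)\circ\alpha$.
\item Let $\varphi:G_1\to G_2$ be a homomorphism mapping $D_1$ into $D_2$, where both pairs satisfy the hypotheses. Then $\varphi_\#\pol_\alpha=\pol_{\varphi_*\alpha}$.
\item The classes $\pol_\alpha$ are compatible with base change, extension of scalars, and Betti and \'etale realization, whenever the hypotheses also hold in the target.
\end{enumerate}
In $\DM(S,\Z[1/N])$ the hypotheses hold for all $S$, $G$ and $D\subset G[N]$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:unit} and \ref{thm:main}]
For $D=e(S)$, Proposition \ref{prop:residue} says that the residue identifies $\Hom(F,P_D)$ with $\Hom(F,\cI)$ for every tower $F$. So it induces an isomorphism $P_D\to\cI$, and $\pol$ is the inverse.

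In Theorem \ref{thm:main}, the augmentation of $\pi_{D!}(\sigma_D)\circ\alpha$ is the degree of $\alpha$, by Corollary \ref{cor:splitting}. It is zero, so Proposition \ref{prop:residue} gives (1).

Each compatibility is an equality of two classes with values in some $P_D$. Their residues agree by the properties of $\varphi_\#$ and $\sigma_D$, and the residue map is injective. The last assertion follows from Definition \ref{defn:admissible}(a) and \eqref{eq:negative}.
\end{proof}

\subsection{Optimality of the coefficients}
\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item Let $G=\Gm$ over $\C$, $t=e^{2\pi i/N}$, $D=\{1,t\}$ and $\alpha=[t]-[1]$. Let $\ell$ be a prime dividing $N$. Then no non-zero multiple of the rational class $\pol_\alpha$ comes from $\DM(\C,\Z_{(\ell)})$.
\item Let $E=\bS[1/N]$, and suppose that $N$ is not admissible. Then there are a real closed point $\Spec R\to S$ and a point $t\in G[N](R)$ with the following property. For $D=\{e,t\}\subset G_R$, the class $[t]-[e]$ is not the residue of any morphism $\one\to\pi_!j_*j^*\cL_0[-1]$.
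\end{enumerate}
\end{prop}
\begin{proof}
(1) Pass to the Betti realization with coefficients in $\Lambda\subset\Q$. Consider the local system spanned by homotopy classes of paths starting at $1$. It has rank one over $\Lambda[T^{\pm1}]$, where $T$ is the positive loop. Its quotient by $(T-1)^{n+1}$ has $H_0=\Lambda$, and the transition maps vanish on $H_1$. So these quotients, shifted by $[2]$, form a logarithm.

Let $\gamma$ be the positive arc from $1$ to $t$. Then $[N]_\#(\gamma f(T))=Tf(T^N)$. Hence the rational class has residue
\[ \gamma T^{-1/N}=\gamma\sum_{n\geq0}\binom{-1/N}{n}(T-1)^n\]
at $t$. The $n$-th coefficient has $\ell$-adic valuation at most $-n$. So no non-zero multiple lies in $\gamma\Z_{(\ell)}[[T-1]]$.

Part (2) is proved in Section \ref{sec:real}.
\end{proof}

\section{Comparison with other definitions of the polylog}\label{sec:comparison}

\subsection{Rational coefficients}\label{sec:rational}
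We work in $\DA$. Let $V=\ul G\otimes\Q$, an \'etale sheaf on smooth $S$-schemes, and let $x\in V(G)$ be the tautological section. Put $\sH=V[-1]$. By \cite[Theorem 3.3]{AHP}, the motive $\Sym^aV$ vanishes for $a>2d$, and the sections $x^a/a!$ define an isomorphism
\begin{equation}\label{eq:AHP}
M(G)\cong\bigoplus_{a\geq0}\Sym^aV.
\end{equation}
The logarithm of \cite{HK} is $\cLog^{(n)}=\Sym^n\cK$, where $\cK=[\Q\xrightarrow{x}\pi^*V]$ lies in degrees $0$ and $1$. The relation $e^*x=0$ gives a splitting $v_0:\Q\to e^*\cK$. We normalize as in \cite[\S2.3]{Ki}: we identify $\Sym^n\cK$ with the symmetric tensors in $\cK^{\otimes n}$ and use the section $v_0^{\otimes n}$. Then $\cLog^{(n)}$ is the complex
\[ \Q\xrightarrow{x\wedge}\pi^*V\xrightarrow{x\wedge}\dots\xrightarrow{x\wedge}\pi^*{\textstyle\bigwedge^n}V,\]
and the transition maps are the truncations.

\begin{prop}\label{prop:koszul}
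Over any base $S$, the tower $\cLog(d)[2d]$ is a logarithm of $G$.
\end{prop}
\begin{proof}
Let $\Omega_w$ be the complex with terms $\Sym^{w-p}V\otimes\bigwedge^pV$ and the de Rham differential. Let $\Omega_w^{\leq n}$ be its quotient in degrees $p\leq n$. The rule $\omega\mapsto x^{w-p}/(w-p)!\otimes\omega$ defines a morphism of complexes of sheaves $\cLog^{(n)}\to\pi^*\Omega_w^{\leq n}$. By adjunction we get
\[ \pi_!\cLog^{(n)}(d)[2d]\to\bigoplus_{w=0}^{n+2d}\Omega_w^{\leq n}.\]
On the $p$-th graded piece of the stupid filtration this is \eqref{eq:AHP} tensored with $\bigwedge^pV[-p]$. So it is an isomorphism.

We have $\Omega_0=\Q$, and the projection to this summand is the augmentation. For $w>0$, contraction with the Euler vector field divided by $w$ is a contracting homotopy of $\Omega_w$. The same homotopy shows that $\Omega_w^{\leq n}\to\Omega_w^{\leq n-1}$ is null-homotopic. Hence the augmentation is an isomorphism of pro-objects.
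\end{proof}

\begin{cor}\label{cor:rational}
The vanishing theorem and the universal property \cite[Theorems 4.5.1, 4.5.2]{HK} hold without restriction on the characteristic. For $D$ \'etale, the rationalization of $\pol_\alpha$ is the class of \cite[Theorem 5.2.3]{HK}. The class of \cite[Theorem 5.2.1]{HK} is the restriction of $\pol$ to $\sH\subset\cI=\prod_{n\geq1}\Sym^n\sH$.
\end{cor}
\begin{proof}
The vanishing theorem is Proposition \ref{prop:koszul}, and in \cite{HK} the universal property is deduced from it. By Proposition \ref{prop:universal}, the rationalization of $\cL$ is canonically $\cLog(d)[2d]$, and the two maps $[N]_\#$ agree. So the splittings over $D$ agree. The classes in question therefore have the same residues, and Proposition \ref{prop:residue} applies.
\end{proof}

\subsection{Eisenstein classes}
Let $D\subset G[N]$ be \'etale and let $\alpha\in H_0(D)^0$ have coefficients in $\Lambda=\Z[1/N]$. Let $t:S\to G\setminus D$ be a section killed by an integer $m\geq1$, which we do not invert. Restriction along $t$ gives a map $P_D\to t^*\cL[-1]$. Rationally we have the isomorphism
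\[ (e^*[m]_\#)^{-1}\circ t^*[m]_\#:t^*\cLog\to e^*\cLog=\prod_{n\geq0}\Sym^n\sH.\]
The $n$-th component of $t^*\pol_\alpha$ is the motivic Eisenstein class \cite[\S3.2]{Ki}
\[\Eis^n_\alpha(t)\in\Hom(\Q,\Sym^n\sH(d)[2d-1]).\]
By \eqref{eq:AHP} we view $\Sym^n\sH\subset\sH^{\otimes n}$ as a direct summand of $\ol M(G)^{\otimes n}[-n]$.

\begin{theorem}\label{thm:eis}
For all $n\geq0$, the class $m^n\Eis^n_\alpha(t)$ lies in the image of
\[\Hom_{\DM(S,\Z[1/N])}\bigl(\one,\ol M(G)^{\otimes n}(d)[2d-1-n]\bigr).\]
In particular, if $G$ is an abelian scheme over a smooth variety, then it comes from $\CH^{d(n+1)}(G^n,n+1)\otimes\Z[1/N]$, where $G^n$ is the fibre power over $S$.
\end{theorem}
\begin{proof}
Put $\ol M=\ol M(G)$ and $\cL'=\cL(-d)[-2d]$. Let $\delta:\one\to\pi^*\ol M$ be adjoint to the projection $M(G)\to\ol M$, and form a triangle
\[\pi^*\ol M[-1]\to\cK'\to\one\xrightarrow{\delta}\pi^*\ol M\]
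in $\DM(G,\Lambda)$. Since $e^*\delta=0$, we may choose a splitting $v:\one\to e^*\cK'$. By the universal property, $v^{\otimes n}$ defines a morphism $\cL'\to\cK'^{\otimes n}$. Restricting along $e$ and projecting gives a moment map $\mathrm{mom}^n:e^*\cL'\to\ol M^{\otimes n}[-n]$. We claim that the integral class $\mathrm{mom}^n([m]_\#t^*\pol_\alpha)$ rationalizes to $m^n\Eis^n_\alpha(t)$.

As $e^*[m]_\#$ acts on $\Sym^n\sH$ by $m^n$, it suffices to show that rationally $\mathrm{mom}^n$ is the projection to $\Sym^n\sH$ followed by its inclusion. Under \eqref{eq:AHP} we have $\delta=\sum_{a\geq1}x^a/a!$. Let $\psi:\pi^*V\to\pi^*\ol M$ be multiplication by $\sum_{a\geq1}x^{a-1}/a!$. Then $\psi\circ x=\delta$, and $e^*\psi$ is the inclusion of $V$. So $\psi$ and $\id_\one$ extend to a morphism of triangles with middle term $\kappa:\cK\to\cK'$.

The difference $e^*\kappa\circ v_0-v$ is an element $b\in\Hom(\one,\ol M[-1])$. After subtracting from $\kappa$ the composite $\cK\to\one\xrightarrow{\pi^*b}\pi^*\ol M[-1]\to\cK'$, we may assume $b=0$. By uniqueness in the universal property, $\cL'\to\cK'^{\otimes n}$ is then the composite of $\cLog\to\Sym^n\cK\subset\cK^{\otimes n}$ with $\kappa^{\otimes n}$. This proves the claim. The last assertion follows by Poincar\'e duality.
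\end{proof}

\subsection{The \'etale polylogarithm}
Let $\ell$ be a prime that is invertible on $S$ and does not divide $N$. Take $D=G[N]$, and let $\alpha$ be a $[\ell]$-invariant class of degree zero with coefficients in $\Z[1/N]$. An example is $[D]-\deg(D)[e]$ for $D$ finite \'etale. Let
\[\theta_\alpha\in\Hom(\one,\pi_!j_*j^*\pi^!\one[-1])\]
be the image of $\pol_\alpha$ under the augmentation. It defines a class in the motivic cohomology group $H^{2d-1}(G\setminus D,\Z[1/N](d))$. By Theorem \ref{thm:main}(2) it is invariant under the trace along $[\ell]$.

\begin{prop}\label{prop:etale}
With coefficients in $\Z/\ell^r$, the tower $\mathcal J_s=[\ell^s]_!\pi^!\one$, with the trace maps as transition maps, is a logarithm. Hence, for any $D\subset G[N]$ and $\alpha\in H_0(D)^0$, the realization of $\pol_\alpha$ is the unique $\mathcal J$-valued class with residue $\alpha$. For $D$ and $\alpha$ as above, its $s$-th component is the image of $\theta_\alpha$ under
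\[\pi_!j_*j^*\pi^!\one=\pi_![\ell^s]_!j_*j^*\pi^!\one\to\pi_!j_*j^*\mathcal J_s.\]
\end{prop}
\begin{proof}
The map $[\ell^s]$ is a torsor under the \'etale group $G[\ell^s]$. The augmentation ideal $\mathfrak a$ of the sheaf of group rings $\Z/\ell^r[G[\ell^s]]$ is nilpotent. Its powers filter $[\ell^s]_!\Z/\ell^r$ with quotients $\pi^*(\mathfrak a^i/\mathfrak a^{i+1})$. So $\mathcal J_s$ is unipotent. The unit section gives $u:e_!\one=[\ell^s]_!e_!\one\to\mathcal J_s$.

We have $\pi_!\mathcal J_s=M(G)$, with transition maps $M([\ell])$. The cohomology sheaves of $\ol M(G)$ are the $\bigwedge^iG[\ell^r]$ for $1\leq i\leq2d$, see \cite[\S2.1]{Ki}. The map $[\ell]$ acts on them by $\ell^i$, so it is nilpotent on $\ol M(G)$. Thus $\mathcal J$ is a logarithm, and the second claim is Theorem \ref{thm:main}(3).

The composite $[\ell^s]_!\cL\to\cL\to\mathcal J_s$ equals $[\ell^s]_!\epsilon$, because the adjoints of both maps take $u$ to $u$. The last claim follows by applying this to $\pol_\alpha=[\ell^s]_\#\pol_\alpha$.
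\end{proof}

The sheaves $[\ell^s]_!\Z/\ell^r$ and the residue condition are those by which the integral \'etale polylogarithm is defined in \cite{Ki}. The Eisenstein--Iwasawa class is obtained from it by pull-back along a torsion section $t$. Suppose that $[\ell]$ is finite. Then Proposition \ref{prop:etale} says that this pull-back is the system of \'etale regulators of the restrictions of $\theta_\alpha$ to the schemes $[\ell^s]^{-1}(t)$.

\subsection{Special cases and earlier work}\label{sec:special}
\begin{enumerate}
\item The residue method and the characterization of the logarithm by a universal property go back to Beilinson--Levin \cite{BeLe} and Wildeshaus \cite{Wi}. The use of $\pi_!$ is taken from \cite{HK}.
\item Eisenreich \cite{Ei} constructed a motivic logarithm and polylogarithm for smooth quasi-projective schemes using bar complexes. Preis \cite[Chapter 1]{Pr} attaches a cosimplicial logarithm to a smooth pointed scheme in any motivic $\infty$-category, and compares it with that of \cite{HK} for commutative groups. Theorems \ref{thm:existence} and \ref{thm:unit} and Proposition \ref{prop:koszul} belong to this circle of ideas, and we claim no priority for them. The new results are Theorems \ref{thm:isogeny} and \ref{thm:main} and their consequences.
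\item Integral polylogarithms with poles at torsion points were constructed in topology in \cite{BKL} and in \'etale cohomology in \cite{Ki}. The moment maps in Theorem \ref{thm:eis} imitate those of \cite{Ki}. For elliptic curves $\theta_\alpha$ is a Siegel unit as in \cite{Ka}. For abelian schemes its rationalization is studied in \cite{KR}.
\item With rational coefficients, Theorem \ref{thm:isogeny} follows from \cite{AHP}. For an abelian variety over a field, translation by a rational $N$-torsion point acts trivially on Chow groups with coefficients in $\Z[1/N]$ by \cite[Proposition 2.5]{Hodge}. Nilpotence for the Pontryagin product goes back to Bloch \cite{Bl}, and Step 1 of Proposition \ref{prop:nilpotence} uses the calculus on symmetric powers found in \cite{MP}. The passage from motives to spectra by powers of the fundamental ideal follows ideas of Levine \cite{Le} and Bachmann \cite{Ba2}.
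\end{enumerate}

\section{Proof of the isogeny theorem}\label{sec:proof}
Until Section \ref{sec:real} we work in $\SH(k)$ for a field $k$. We write $Y_+$ for $\Sigma^\infty_+Y$, and $\Pi_r(A)=\Hom(\bS,A\otimes\bG^{\otimes r})$.

\subsection{Homotopy modules}
We use the following results of Morel \cite{Mo1,Mo2}; see also \cite{Ho} for imperfect fields.

The homotopy $t$-structure is non-degenerate. Connective objects are stable under tensor products and include all $Y_+\otimes\bG^{\otimes r}$, $r\in\Z$. The functors $\Pi_r$ vanish on $1$-connective objects. So for connective $A$ and $B$ we have $\Pi_r(A\otimes B)=\Pi_r(A\otimes\ul\pi_0B)$, and $\Pi_r(A\otimes-)$ is right exact on the heart. An object $F$ of the heart consists of Nisnevich sheaves $F_r$ with $\Hom(Y_+,F\otimes\bG^{\otimes r}[i])=H^i(Y,F_r)$. Sections of $F_r$ are determined by their values at generic points.

We have $\ul\pi_0\bS=\ul K^{MW}$, so that $\Pi_0(\bS)=GW(k)$ and $\eta(2+\eta\rho)=0$. The spectrum $H\Z$ is connective with $\ul\pi_0H\Z=\ul K^{MW}/\eta$. Put $\ul W=\ul K^{MW}[\eta^{-1}]$, and let $\ul I$ be the image of $\ul K^{MW}$ in $\ul W$. For $r\geq0$ and a field $L$, the group $\ul I_r(L)$ is the $r$-th power $I^r(L)$ of the fundamental ideal of the Witt ring.

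\begin{lemma}\label{lem:hurewicz}
If $Q$ is bounded below and $Q\otimes H\Z=0$, then $\eta$ acts invertibly on $Q$.
\end{lemma}
\begin{proof}
The cone $Q/\eta$ satisfies the same hypotheses, and $\eta^2$ acts on it as zero. Suppose that it is non-zero, and let $F$ be its lowest non-zero homotopy module. Then $F/\eta F$ is a homotopy module of $Q/\eta\otimes H\Z=0$. So $F=\eta^2F=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $A$ be connective and dualizable. For all sufficiently large $r$ the following hold.
\begin{enumerate}
\item $\Hom(Y_+\otimes\bG^{\otimes r}[i],A\otimes H\Z)=0$ for all smooth $Y$ and all $i$.
\item If $k$ has finite transcendence degree over its prime field, then the image of $\eta^r:\Pi_r(A)\to\Pi_0(A[\eta^{-1}])$ is contained in $2\,\Pi_0(A[\eta^{-1}])$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual $A^\vee$ is compact. So it lies in the thick subcategory generated by finitely many objects $Z_+\otimes\bG^{\otimes a}$ with $Z$ smooth. Claim (1) follows, since $Y\times Z$ has no motivic cohomology of weight $-r-a<0$.

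For (2), let $F$ be the cokernel of $\rho$ on $\ul I$, so that $F_r(L)=I^r(L)/2I^{r-1}(L)$. This group vanishes as soon as $r$ exceeds the absolute transcendence degree of $L$ by more than $2$. Indeed, in characteristic $2$ every $r$-fold Pfister form is isotropic when $2^r>[L:L^2]$. In other characteristics, $I^r(L(\sqrt{-1}))=0$ by the Milnor conjecture and the bound on the cohomological dimension, and this implies $I^r(L)=2I^{r-1}(L)$ \cite[\S\S35, 40]{EKM}.

Hence for large $r$ the sheaves $F_{r-a}$ vanish on the small Nisnevich sites of all the $Z$. It follows that $\Pi_r(A\otimes F)=\Hom(A^\vee,F\otimes\bG^{\otimes r})=0$. By right exactness, all elements of $\Pi_r(A\otimes\ul I)$ are multiples of $\rho$. The map $\Pi_r(A)\to\Pi_r(A[\eta^{-1}])=\Pi_r(A\otimes\ul W)$ factors through this group, and $\eta\rho=-2$ once $\eta$ is inverted.
\end{proof}

\subsection{Symmetric powers of curves}
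Call a curve $C$ \emph{good} if $C=\ol C\setminus B$, where $\ol C$ is smooth, projective and geometrically connected, and $B$ is finite \'etale over $k$ and non-empty. Let $C$ be good, of genus $g$, with a rational point. We write $C_n\subset\ol C_n$ for the symmetric powers. They are smooth.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item The cone of $(C_n)_+\to(\ol C_n)_+$ is an iterated extension of Thom spectra of vector bundles of positive rank on smooth varieties.
\item $(C_n)_+$ is dualizable.
\item $(C_n)_+\cong(C_{n_0})_+$ for all $n\geq n_0:=2g-1+\deg B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_i\subset\ol C_n$ be the locus of divisors whose support contains exactly $i$ geometric points of $B$. So $W_0=C_n$, and $W_i$ is closed in the open set $W_0\cup\dots\cup W_i$. Let $B_i$ be the finite \'etale scheme of $i$-element subsets $\Sigma\subset B$. The map $B_i\times\ol C_{n-i}\to\ol C_n$, $(\Sigma,D')\mapsto\Sigma+D'$, is unramified. It identifies $W_i$ with the $(n-i)$-th symmetric power over $B_i$ of the curve $C\cup\Sigma$. Thus $W_i$ is smooth of codimension $i$, and its normal bundle extends to $B_i\times\ol C_{n-i}$. Homotopy purity gives (1).

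For (2) we prove a stronger claim by induction on $n$, for all fields and allowing $B$ to be empty. For every vector bundle $V$ on $\ol C_n$, the Thom spectrum of $V|_{C_n}$ lies in the thick subcategory generated by Thom spectra over smooth projective varieties. Indeed, by purity it differs from the Thom spectrum of $V$ by Thom spectra over the $W_i$ with $i\geq1$, of bundles that extend to $B_i\times\ol C_{n-i}$. The induction hypothesis applies to these. Thom spectra over smooth projective varieties are dualizable, so (2) follows.

For (3), let $J^n$ be the generalized Picard scheme of line bundles of degree $n$ on $\ol C$ with a trivialization along $B$. The fibre of $C_n\to J^n$ over a line bundle $L$ consists of the sections of $L$ that restrict to the given trivialization. For $n\geq n_0$ we have $H^1(\ol C,L(-B))=0$. So $C_n\to J^n$ is a torsor under a vector bundle, and $(C_n)_+\cong J^n_+$. The rational point identifies all the $J^n$.
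\end{proof}

For $z\in\Pi_0(C_+)$ let $z^{*n}\in\Pi_0((C_n)_+)$ be the image of $z^{\otimes n}$ under $C^n\to C_n$.

\begin{prop}\label{prop:nilpotence}
Assume that the image of $z$ in $\Pi_0(\ol C_+\otimes H\Z)=\CH_0(\ol C)$ has degree zero.
\begin{enumerate}
\item For some $n\geq1$, the class $z^{*n}$ vanishes in $\Pi_0((C_n)_+\otimes H\Z)$.
\item If $k$ has finite transcendence degree, then for some $n\geq1$ the class $z^{*n}$ is divisible by $2$ in $\Pi_0((C_n)_+[\eta^{-1}])$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: $z^{*n}$ vanishes in $\CH_0(\ol C_n)$ for $n>g$.}
Let $\mathcal D\subset\ol C\times\ol C_n$ be the universal divisor, and put $\xi_n=\mathrm{pr}_{2*}(\mathrm{pr}_1^*z\cdot\mathcal D)\in\CH^1(\ol C_n)$. Let $a:\ol C\times\ol C_{n-1}\to\ol C_n$ be the addition. Since $\mathcal D\cong\ol C\times\ol C_{n-1}$, and since the pull-back of $\mathcal D$ under $\id\times a$ is the sum of the diagonal and the universal divisor of degree $n-1$, we have
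\[ \xi_n=a_*(z\times1),\qquad a^*\xi_n=z\times1+1\times\xi_{n-1}.\]
On the curve $z^2=0$, so the projection formula gives $\xi_n^n=a_*(z\times\xi_{n-1}^{n-1})$. By induction, $\xi_n^n=z^{*n}$.

On the other hand, $\mathcal O(\mathcal D)$ is the pull-back of a Poincar\'e bundle on $\ol C\times\Pic^n(\ol C)$, tensored with a line bundle coming from $\ol C_n$. The second factor contributes nothing to $\xi_n$, because $z$ has degree zero. So $\xi_n$ is pulled back from $\Pic^n(\ol C)$, which has dimension $g$. Hence $\xi_n^n=0$ for $n>g$.

\emph{Step 2: proof of (1).}
We work with $H\Z$-modules. By Step 1, $z^{*(g+1)}$ factors through the fibre $\Phi$ of $M(C_{g+1})\to M(\ol C_{g+1})$. By Lemma \ref{lem:sym}(1) and the Thom isomorphism, $\Phi$ lies in the thick subcategory generated by the $M(Y)(i)$ with $Y$ smooth and $i\geq1$. Therefore $z^{*r(g+1)}$ factors through a morphism
\[\Phi^{\otimes r}\to M(C_{r(g+1)})\]
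whose source is built from objects $M(Y)(i)$ with $i\geq r$. For large $r$ the target is isomorphic to $A\otimes H\Z$, where $A=(C_{n_0})_+$ is dualizable and independent of $r$. So the morphism vanishes for large $r$, by Lemma \ref{lem:weights}(1).

\emph{Step 3: proof of (2).}
Take $n$ as in (1). The group $\Pi_0((C_n)_+\otimes H\Z)$ is the cokernel of $\eta:\Pi_1((C_n)_+)\to\Pi_0((C_n)_+)$, so $z^{*n}=\eta y$ for some $y$. Then $z^{*nr}=\eta^ry^{*r}$, where $y^{*r}\in\Pi_r((C_{nr})_+)$. For large $r$ this group is isomorphic to $\Pi_r(A)$, and Lemma \ref{lem:weights}(2) applies.
\end{proof}

\subsection{\'Etale isogenies}
Let $k$ be infinite, let $G$ be a smooth connected commutative group over $k$ of dimension $d\geq1$, and let $K\subset G$ be a finite \'etale subgroup of order $m$. Assume that $k$ is perfect or that $m$ is invertible in $k$.

\begin{lemma}\label{lem:curve}
The inclusion of $K$ factors as $K\to C\to G$, with $C$ a good curve.
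\end{lemma}
\begin{proof}
We first find a smooth geometrically connected curve $C$ with this property. For $d=1$ take $G$ itself. Otherwise blow up $G$ along $K$. A large multiple of an ample divisor on $G$, minus the exceptional divisor, embeds the blow-up into projective space. The geometric components of the exceptional divisor become linear spaces of dimension $d-1$. By Bertini's theorems \cite[Corollaire 6.11]{Jo}, a general linear section of codimension $d-1$ is a smooth geometrically irreducible curve $C$. It meets each of these linear spaces in one reduced point. So its intersection with the exceptional divisor maps isomorphically onto $K$.

If $k$ is perfect, $C$ has a smooth compactification with \'etale boundary. Otherwise it has one over $k^{1/p^r}$ for some $r$, where $p$ is the characteristic. This means that the Frobenius twist $C^{(p^r)}$ has one over $k$. We replace $C\to G$ by the composite of $C^{(p^r)}\to G^{(p^r)}$ with the Verschiebung $G^{(p^r)}\to G$. The Verschiebung maps $K^{(p^r)}$ isomorphically onto $K$, because the Frobenius of $K$ and $[p^r]:K\to K$ are isomorphisms. Finally we remove a separable closed point outside $K$, to make the boundary non-empty.
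\end{proof}

\begin{prop}\label{prop:etaleisogeny}
Assume in addition that $k$ has finite transcendence degree. Let $q:G\to G/K$ be the projection and $Q$ the cone of $q:G_+[1/m]\to(G/K)_+[1/m]$. Then $\eta$ and $2$ act invertibly on $Q$.
\end{prop}
\begin{proof}
Since $q$ is finite \'etale, there is a transfer $q^t:(G/K)_+\to G_+$. The composite $q\circ q^t$ is induced by an endomorphism $\tau$ of the unit object of $\SH(G/K)$. At each point $y$ of $G/K$, this is an element of $GW(k(y))$ of rank $m$.

For the other composite, use $G\times_{G/K}G=G\times K$ and the compatibility of transfers with base change. They show that $q^t\circ q$ is multiplication by $[K]$ for the commutative ring structure on $G_+$ given by the group law. Here $[K]$ is the composite $\bS\to K_+\to G_+$ of transfer and inclusion.

Put $z=[K]-m[e]$. By Lemma \ref{lem:curve}, it comes from a class of degree zero on a good curve $C$ with a rational point. The sum map $C^n\to G$ factors through $C_n$. So by Proposition \ref{prop:nilpotence}, $z$ is nilpotent in the ring $\Pi_0(G_+\otimes H\Z)$ and in the ring $\Pi_0(G_+[\eta^{-1}])/2$.

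After tensoring with $H\Z[1/m]$, both $\tau$ and $[K]=m+z$ are therefore invertible. Hence so is $q$, that is, $Q\otimes H\Z=0$. By Lemma \ref{lem:hurewicz}, $\eta$ acts invertibly on $Q$.

If $m$ is even, there is nothing more to prove. Let $m$ be odd. Recall that $2$ acts nilpotently on the cone $\bS/2$. The class $[K]$ is a unit in $\Pi_0(G_+[\eta^{-1}])/2$, so it acts invertibly on $G_+[\eta^{-1}]\otimes\bS/2$. The elements of rank zero in a Grothendieck--Witt ring are nilpotent modulo $2$, because $(1-\langle a\rangle)^2=2(1-\langle a\rangle)$. So $\tau$ acts invertibly on $\bS/2$ at every point of $G/K$, and hence over $G/K$. It follows that $Q/2=Q[\eta^{-1}]/2=0$.
\end{proof}

\begin{prop}\label{prop:field}
Let $G$ be a smooth connected commutative group over any field $k$, and let $N\geq1$. Then $\eta$ and $2$ act invertibly on the cone $Q$ of $[N]:G_+[1/N]\to G_+[1/N]$.
\end{prop}
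\begin{proof}
We may assume that $G$ is non-trivial and $N$ is prime. As $G$ descends to a finitely generated field, we may assume that $k$ is finitely generated. If $k$ is finite, we replace it by $k(T)$. This base change is conservative, because $F_r(L)\to F_r(L(T))$ is injective for every homotopy module $F$.

If $N$ is invertible in $k$, then $[N]$ is the quotient by the \'etale group $G[N]$, whose order is a power of $N$. So Proposition \ref{prop:etaleisogeny} applies.

Let $N=p$ be the characteristic. By \cite{EK}, pull-back along a universal homeomorphism of $\mathbb F_p$-schemes is an equivalence on $\SH[1/p]$. So we may replace $k$ by its perfect closure. Then $G$ is an extension of a semi-abelian variety by a split unipotent group. Torsors under $\mathbb G_a$ are $\mathbb A^1$-equivalences, so we may assume that $G$ is semi-abelian. Now $[p]$ is an isogeny and factors as
\[ G\xrightarrow{f}G/G[p]^0\xrightarrow{q}G.\]
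Here $f$ is a finite universal homeomorphism. With $p$ inverted, $f_!=f_*$ is an equivalence, so $f_!f^!\cong\id$ and $f$ induces an isomorphism of suspension spectra. The map $q$ is the quotient by an \'etale group of $p$-power order, and Proposition \ref{prop:etaleisogeny} applies to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:isogeny}}\label{sec:real}
The sheaf theoretic cases follow from the case $E=H\Z[1/N]$ by realization. The motive $M(G)$ commutes with base change, and points are jointly conservative. So we may assume $S=\Spec k$. We have to show $E\otimes Q=0$, with $Q$ as in Proposition \ref{prop:field}. If $\eta=0$ in $E$, then $\eta$ acts on $E\otimes Q$ both invertibly and as zero, and we are done. It remains to show that $Q=0$ in the cases (b) and (c).

Since $\eta\rho=-2$ on $Q$, the class $\rho$ acts invertibly on $Q$ as well. By Bachmann's theorem \cite[Theorem 35]{Ba1}, $\SH(k)[\rho^{-1}]$ is the category of sheaves of spectra on the real spectrum of $k$, and Eilenberg--MacLane sheaves represent real \'etale cohomology. Passing to stalks, we may assume that $k=R$ is real closed. Then $Q$ is a bounded below spectrum. The real \'etale cohomology of $G$ is the semialgebraic cohomology of $G(R)$, which is homotopy invariant \cite{Sc,De}. Thus $Q=0$ if and only if $[N]$ acts bijectively on $H^*(G(R),\Lambda)$ for all $\Z[1/N]$-modules $\Lambda$.

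The group of components of $G(R)$ is finite. It is killed by $2$, since $2G(R)$ lies in the image of the connected group $G(R(\sqrt{-1}))$ under the norm. So $[N]$ is bijective on components if and only if $N$ is odd or $G(R)$ is connected. If it is not bijective on components, it is not bijective on $H^0$, and $Q\neq0$. This proves the converse assertion of the theorem.

Suppose that it is bijective on components. As $[N]$ is finite \'etale, its image on $R$-points is open and closed. So $[N]:G(R)\to G(R)$ is a surjective Galois covering. Its group $G[N](R)$ has order invertible in $\Z[1/N]$. Hence $[N]^*$ identifies $H^*(G(R),\Lambda)$ with the invariants of this group in $H^*(G(R),\Lambda)$. The group lies in the identity component, so it acts by translations homotopic to the identity. Therefore $[N]^*$ is bijective and $Q=0$. \qed

\begin{proof}[Proof of Proposition \ref{prop:sharp}(2)]
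By assumption, $N$ is even and some $G(R)$ is disconnected. Choose $y$ outside the identity component. Then $2y$ lies in the identity component, on which $[2]$ is surjective. So $2y=2y'$ with $y'$ in the identity component, and $t=y-y'$ is a point of order $2$ outside it.

If $[t]-[e]$ were a residue, it would vanish in $\Hom(\one,M(G_R))$ by the localization triangle. But it pairs non-trivially with the characteristic function of the identity component, viewed as a class in the real \'etale cohomology of $G_R$ with coefficients in $\Q$.
\end{proof}

\end{document}
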